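\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\re}{Re}

\title{Real and complex preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complexification of a real dual Banach space is a complex dual space, and a complex dual space is a real dual space. We show that both converses fail, even up to isomorphism and for separable spaces. We construct a separable real Banach space $X$ which is not isomorphic to a dual space although its complexification is. In fact $X^p$ is isomorphic to a dual space exactly when $p$ is even. We also construct a separable complex Banach space which is isomorphic to a dual space over the reals but not over the complex numbers. The final section treats the isometric questions. There we find a complex Banach space with a real predual and no complex predual, and a real operator system with no predual whose complexification is a dual operator system.
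\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Results about a real Banach space or operator space $X$ are often proved by passing to the complexification $X_c$ and then returning to the fixed points of the conjugation. For results involving a weak* topology, one needs to know whether having a predual survives the return trip. If the conjugation is weak* continuous then $X$ is weak* closed in $X_c$, and so is a dual space. But a Banach space may have many preduals, and the conjugation may permute them. There are thus two basic questions.
\begin{enumerate}
\item[(A)] If $X_c$ is a dual space, is $X$ a dual space?
\item[(B)] If a complex Banach space is a real dual space, is it a complex dual space?
\end{enumerate}
Each may be read isometrically or up to isomorphism. The isometric form of (B) is Problem 2 in Blecher's preprint \cite{B2}.

The linear structure of a Banach space is known to be sensitive to the scalars. Dieudonn\'e \cite{Di} observed that James' space has no complex structure, and Szarek \cite{Sz} found a superreflexive example. Bourgain \cite{Bo} showed that real isomorphic complex spaces need not be complex isomorphic; see also \cite{Fe}. Reflexive examples cannot bear on (A) and (B), and neither can the passage to the conjugate space, which preserves duality. Also, if $X_c$ is a separable dual then $X$ has the Radon--Nikod\'ym property and is complemented in its bidual. So the usual ways of showing that a space is not isomorphic to a dual are unavailable. We know of no earlier answer to the isomorphic questions.

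We answer both questions in the negative, in both readings.
\begin{itemize}
\item There is a separable real Banach space $X$ such that $X_c$ is isomorphic to a complex dual space, while $X^p$ is isomorphic to a dual space if and only if $p$ is even (Theorem \ref{A}).
\item There is a separable complex Banach space which is isomorphic to a dual space over $\bR$ but not over $\bC$ (Theorem \ref{B}).
\item There is a complex Banach space with an isometric real predual but no isometric complex predual (Theorem \ref{C}).
\item There are a real operator space and a real operator system with no isometric Banach space predual, whose complexifications are a dual operator space and a dual operator system (Theorem \ref{D}).
\end{itemize}
The last two results use separate, simpler examples, which are not separable.

The idea for the first two results is that a weak* topology has to treat iterated limits consistently, and that this is a quadratic condition. We build a space in which, asymptotically, every weak* topology sends certain sequences to multiples of the terms of a second family of sequences. The second family in turn has to converge to prescribed vectors. The existence of a predual then comes down to equations $t_i\,\mu v_i=e_i$, where $v_i,e_i$ are given vectors in the plane, and the scalars $t_i$ and the linear map $\mu$ are unknown. Such equations can have bounded complex solutions and no bounded real ones.

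The ingredients have classical models. One summand of our space is in the spirit of James' space \cite{Ja} and of the constructions with prescribed bidual in \cite{Li,Bel}. The other is a twisted sum in the sense of \cite{KP}. Estimates along interlaced indices are familiar from \cite{Ka}, and the use of lacunary weights to separate norms from \cite{MR}. We prove all that we need about these spaces.

Section \ref{sp} defines the space, which is a direct sum $Y\oplus Z$. Sections \ref{secZ} and \ref{secY} study the two summands, and Section \ref{du} relates preduals to the equations above. Section \ref{cx} deduces the isomorphic results. Section \ref{iso}, which is independent of the rest, contains the isometric ones.

Throughout, $\bF$ is $\bR$ or $\bC$, and $H=\bF^2$ has the Euclidean norm $|\cdot|$. The imaginary unit is written $\iota$. Let $V$ be a vector space with a countable basis, and let $G$ be a balanced spanning subset on which each coordinate functional is bounded. The gauge of the convex hull of $G$ is then a norm, and we call the completion the {\em space generated by} $G$. It is separable, its unit ball is the closed convex hull of $G$, and the norm of a linear map $T$ defined on $V$ is $\sup_{g\in G}\|Tg\|$.

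We use the Dixmier--Ng theorem \cite{Ng}: a normed space whose closed unit ball is compact in some Hausdorff locally convex topology is a dual space. The following consequence is convenient.

\begin{proposition}\label{cpt}
Let $X$ be the space generated by $G$. Let $\Phi:X\to\bF^\Gamma$ be a continuous linear injection, where $\Gamma$ is countable and $\bF^\Gamma$ has the product topology. Suppose that the closure of $\Phi(G)$ lies in $\Phi(C\Ball(X))$. Then so does the closure of $\Phi(\Ball(X))$, and $X$ is isomorphic to a dual space over $\bF$.
\end{proposition}

\begin{proof}
The closure $K$ of $\Phi(G)$ is compact and metrizable. Its closed convex hull $L$ is the closure of $\Phi(\Ball(X))$, which is compact and balanced. Every point of $L$ is the barycenter of a probability measure $\nu$ on $K$ \cite[Proposition 1.2]{Ph}. The map $\Phi^{-1}:K\to X$ is bounded by $C$, and is Borel by the Lusin--Souslin theorem \cite[15.1]{Ke}. So the Bochner integral $x=\int\Phi^{-1}\,d\nu$ exists, $\|x\|\le C$, and $\Phi(x)$ is that barycenter. Thus $L\subseteq\Phi(C\Ball(X))$. Hence $\Phi^{-1}(L)$ is the unit ball of an equivalent norm, and it is compact in the topology induced by $\Phi$.
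\end{proof}

\section{The construction}\label{sp}

A {\em configuration} over $\bF$ consists of disjoint finite sets $I_k$ for $k\in\bN$, and unit vectors $v_i,e_i\in H$ for $i\in I=\bigcup_k I_k$. We require that for each $k$ both coordinate vectors of $H$ occur among the $v_i$ with $i\in I_k$. Write $k(i)=k$ if $i\in I_k$.

Fix pairwise disjoint infinite sets $\cN_i\subseteq\{2^{2^s}:s\ge2\}$ for $i\in I$. Their elements are at least $16$, and
\begin{equation}\label{lac}
N'\le\sqrt N\quad\text{or}\quad N'\ge N^2,\qquad\text{if } N\in\cN_i,\ N'\in\cN_{i'},\ i\ne i'.
\end{equation}
We consider scalar arrays $w=(w_{i,n})$ indexed by the pairs $(i,n)$ with $n\ge k(i)$. The unit arrays are written $\delta_{i,n}$, and the entries with a given $i$ form {\em row} $i$.

\begin{definition}
A {\em pattern} is a finitely supported array of one of the following kinds.
\begin{enumerate}
\item[(P1)] $\sum_j c_j\delta_{i_j,n_j}$, where $k(i_1)\le n_1<k(i_2)\le n_2<\cdots$ and $\sum_j|c_j|^4\le1$.
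\item[(P2)] $N^{-1/2}\sum_{j=1}^J c_j(\delta_{i,n_j}-\delta_{i,n_j'})$, where $N\in\cN_i$, $J\le N$, $|c_j|\le1$, and $k(i)\le n_1<n_1'<n_2<n_2'<\cdots$.
\end{enumerate}
A family $(x_{i,n})$ in a Banach space is {\em $C$-dominated} if $\|\sum w_{i,n}x_{i,n}\|\le C$ for every pattern $w$.
\end{definition}

\begin{lemma}\label{wc}
If $(x_{i,n})$ is $C$-dominated then $\|x_{i,n}\|\le C$, and each row $(x_{i,n})_n$ is weakly Cauchy.
\end{lemma}

\begin{proof}
Each $\delta_{i,n}$ is a pattern. If row $i$ is not weakly Cauchy, there are a norm one functional $f$, an $\epsilon>0$, and $n_1<n_1'<n_2<\cdots$ with $|f(x_{i,n_j}-x_{i,n_j'})|>\epsilon$ for all $j$. By (P2), $\epsilon\sqrt N\le C$ for all $N\in\cN_i$, which is absurd.
\end{proof}

To define $Y$, take the algebraic direct sum of copies of $H$ indexed by the pairs $(k,n)$ with $n\ge k$. Write $y_{k,n}(h)$ for the vector $h$ in the copy $(k,n)$, and $u_{k,n}$ for the corresponding $H$-valued coordinate. Put
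\[
y_{i,n}=y_{k(i),n}(v_i),\qquad y(w)=\sum w_{i,n}\,y_{i,n}.
\]
Let $Y$ be the space generated by the vectors $y(w)$, where $w$ is a pattern.

To define $Z$, take the algebraic direct sum of copies of $H$ indexed by $k\in\bN$, and of copies of $\bF$ indexed by the triples $(i,n,m)$ with $k(i)\le n\le m$. Write $z_k(h)$ for the vector $h$ in the $k$th copy of $H$, and $b_{i,n,m}$ for the remaining basis vectors. The corresponding coordinates are $\zeta_k$ and $\alpha_{i,n,m}$. Put
\[
a_{i,n,m}=b_{i,n,m}+z_{k(i)}(e_i).
\]
Let $Z$ be the space generated by the following finite sums.
\begin{enumerate}
\item[(G0)] $\sum_k z_k(h_k)$, where $\sum_k|h_k|^2\le1$.
\item[(G1)] $a_m(w)=\sum w_{i,n}\,a_{i,n,m}$, where $m\in\bN$ and $w$ is a pattern supported on $n\le m$.
\item[(G2)] $\sum_j c_j\,b_{i,n_j,m_j}$, where $i\in I$, $k(i)\le n_1\le m_1<n_2\le m_2<\cdots$, and $\sum_j|c_j|^2\le1$.
\end{enumerate}
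All the coordinates are bounded by $1$ on the generators. So are the maps
\[
\sigma_k=\sum_n u_{k,n}:Y\to H,\qquad \pi_{i,n}=\sum_m\alpha_{i,n,m}:Z\to\bF.
\]
Indeed a pattern (P1) has at most one term in the rows from $I_k$, a pattern (P2) has row sum zero, and a generator (G2) has at most one term with a given $n$. Thus all these maps extend to contractions.

The {\em space of the configuration} is $X=Y\oplus_1 Z$. It is generated by the generators of $Y$ and $Z$ together. We regard the maps above as defined on $X$, and zero on the other summand. Note that $Y$ does not depend on the vectors $e_i$, and $Z$ does not depend on the vectors $v_i$.

\begin{lemma}\label{lim}
Every sequence of patterns has a subsequence $(w^s)$ for which there are an array $w$ and scalars $\rho_i$ with
\[
w^s_{i,n}\to w_{i,n},\qquad \sum_n w^s_{i,n}\to\sum_n w_{i,n}+\rho_i
\]
for all $i,n$. Here $w$ has finitely many nonzero entries in each row, the series $y(w)$ converges in $Y$ with $\|y(w)\|\le2$, and $\sum_i|\rho_i|\le1$.
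\end{lemma}

\begin{proof}
We may assume that the patterns are all of one kind, and that all entries and all row sums converge. This defines $w$.

In case (P1), $w$ is a finite or infinite sum of the form (P1). So $y(w)$ converges and has norm at most $1$. Each $w^s$ has at most one nonzero entry in row $i$. If $\rho_i\ne0$ then $w$ vanishes on that row, $|\rho_i|\le1$, and the position $n$ of the entry tends to infinity with $s$. Since $n_j<k(i_{j+1})$, this can happen for at most one $i$.

In case (P2) the row sums are zero. If $k(i)$ or $N$ is unbounded along the sequence, then $w=0$ and all $\rho_i=0$. Otherwise we may assume that $i,N,J$ are constant, that the $c_j$ converge, and that an initial segment of $n_1<n_1'<\cdots<n_J'$ is constant while the remaining indices tend to infinity. Then $w$ is a pattern (P2) plus at most one term $c\,\delta_{i,n}$ with $|c|\le1$. We have $\rho_i=-c$, and the other $\rho_{i'}$ vanish.
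\end{proof}

\section{Dominated families in $Z$}\label{secZ}

Let $E$ be the closed span in $Z$ of the vectors $z_k(h)$. We first check that the generators (G1) and (G2) do not collapse the norm of $E$.

\begin{lemma}\label{E}
For every finitely supported sequence $(h_k)$ in $H$,
\[
\frac14\Big(\sum_k|h_k|^2\Big)^{1/2}\le\Big\|\sum_k z_k(h_k)\Big\|\le\Big(\sum_k|h_k|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The upper estimate is (G0). For the lower one assume that $\sum|h_k|^2=1$. For $k\le n\le m$ let
\[
\varphi(k,n,m)=\begin{cases}1&\text{if }\sum_{n<l\le m}|h_l|^2<|h_k|^2,\\0&\text{otherwise.}\end{cases}
\]
Define a functional $f$ on the finitely supported vectors by
\[
f(z_k(h))=\langle h,h_k\rangle,\qquad f(a_{i,n,m})=\varphi(k,n,m)\langle e_i,h_k\rangle\quad(i\in I_k).
\]
Then $f(\sum z_k(h_k))=1$, so it suffices to show that $|f|\le4$ on the generators. This is clear for (G0).

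Consider a generator (G2), and let $k=k(i)$. We have $|f(b_{i,n,m})|\le(1-\varphi(k,n,m))|h_k|$. The intervals $(n_j,m_j]$ are disjoint. So if $\varphi(k,n_j,m_j)=0$ for exactly $J$ values of $j$, then $J|h_k|^2\le1$. By Cauchy--Schwarz, $|f|\le1$ on this generator.

Consider $a_m(w)$ with $w$ of kind (P2). Since $\varphi(k,n,m)$ is nondecreasing in $n$, at most one of the differences contributes, and $|f(a_m(w))|\le1$.

Finally let $w$ be of kind (P1). List in increasing order as $k_1,k_2,\dots$ those $k(i_j)$ with $\varphi(k(i_j),n_j,m)=1$. If $k_s=k(i_j)$, then all later members of the list lie in $(n_j,m]$. So the tails $T_s=\sum_{r\ge s}|h_{k_r}|^2$ satisfy $T_{s+1}<|h_{k_s}|^2$, that is, $T_{s+1}<T_s/2$. Hence
\[
|f(a_m(w))|\le\sum_s|h_{k_s}|\le\sum_{s\ge1}2^{-(s-1)/2}<4.\qedhere
\]
\end{proof}

The quotient $Q=Z/E$ is generated by the images of (G1) and (G2). For $M\subseteq\bN$ let $S_M$ be the map on $Q$ which keeps the coordinates $(i,n,m)$ with $m\in M$ and deletes the others. If $M_1,\dots,M_J$ are disjoint then
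\begin{equation}\label{low}
\Big(\sum_j\|S_{M_j}q\|^2\Big)^{1/2}\le\|q\|,\qquad q\in Q.
\end{equation}
To see this, note that the left side is a seminorm, so that we need only bound it by $1$ on generators. A generator (G1) involves a single $m$. For a generator $q$ of kind (G2), $\|S_Mq\|$ is at most the $\ell^2$ norm of the retained coefficients.

In particular the finite rank projections $S_{[1,L]}$ are contractive and converge strongly to the identity. It follows that
\begin{equation}\label{kerE}
E=\{x\in Z:\alpha_{i,n,m}(x)=0\text{ for all }i,n,m\}.
\end{equation}

\begin{proposition}\label{Z}
If $(x_{i,n})$ is a $C$-dominated family in $Z$, then
\[
\lim_{k\to\infty}\ \sup\{\|x_{i,n}\|:i\in I_k,\ n\ge k\}=0.
\]
\end{proposition}

\begin{proof}
Otherwise there are $\epsilon>0$ and indices with $k(i_1)\le n_1<k(i_2)\le n_2<\cdots$ such that the vectors $x_j=x_{i_j,n_j}$ have norm greater than $\epsilon$. By (P1), $\|\sum c_jx_j\|\le C\|c\|_4$. Thus $(x_j)$ is weakly null, and any sum of $J$ of its terms has norm at most $CJ^{1/4}$.

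Suppose that the images of the $x_j$ in $Q$ do not tend to zero in norm. Then a subsequence of these images is a summable perturbation of vectors which are bounded away from zero and supported on disjoint sets of $m$. By \eqref{low} the sum of its first $J$ terms has norm at least $c\sqrt J-O(1)$ for some $c>0$. This is a contradiction.

So $\operatorname{dist}(x_j,E)\to0$. A subsequence of $(x_j)$ is then a summable perturbation of a weakly null sequence in $E$ which is bounded away from zero. By Lemma \ref{E}, $E$ is isomorphic to a Hilbert space. So a further subsequence again has sums of norm at least $c\sqrt J-O(1)$, giving the same contradiction.
\end{proof}

\section{Dominated families in $Y$}\label{secY}

Let $R_L$ be the finite rank projection on $Y$ which keeps the coordinates with $n\le L$. Truncating a pattern gives a pattern plus at most one term $c\,\delta_{i,n}$ with $|c|\le1$. So $\|R_L\|\le2$ and $R_L\to I$ strongly. In particular the coordinates $u_{k,n}$ separate the points of $Y$.

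By Lemma \ref{lim} we may apply Proposition \ref{cpt} to $Y$ and these coordinates, with constant $2$. Hence a coordinatewise limit of vectors of norm at most $C$ in $Y$ is a vector of norm at most $2C$ in $Y$.

The family $(y_{i,n})$ is $1$-dominated, and the coordinate vectors of $H$ occur among the $v_i$ with $i\in I_k$. So by Lemma \ref{wc} the weak* limit
\[
\eta_k(h)=\lim_n y_{k,n}(h)\in Y^{**}
\]
exists for all $h\in H$. The map $\eta_k$ is linear and has norm at most $2$. The next lemma says that the maps $\sigma_l$ detect the limits of weakly Cauchy sequences modulo $Y$.

\begin{lemma}\label{null}
Let $(r_n)$ be a weakly Cauchy sequence in $Y$ which tends to zero coordinatewise, and suppose that $\sigma_l(r_n)\to0$ for every $l$. Then $(r_n)$ is weakly null.
\end{lemma}

\begin{proof}
Suppose that $\|f\|=1$ and $f(r_n)\to\kappa\ne0$. Define functionals on $H$ by $f_{l,n}(h)=f(y_{l,n}(h))$ and $f_l=\lim_n f_{l,n}$. Let $q_0=0$. We choose inductively intervals $A_j=[p_j,q_j]$ with $p_j>q_{j-1}$, increasing indices $n_j$, and vectors $r_j'=(R_{q_j}-R_{p_j-1})r_{n_j}$, such that
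\begin{gather*}
\|f_{l,n}-f_l\|\le2^{-j}\qquad(l\le q_{j-1},\ n\ge p_j),\\
\|r_{n_j}-r_j'\|\le2^{-j},\qquad\sum_{l\le q_{j-1}}|f_l(\sigma_l(r_j'))|\le2^{-j}.
\end{gather*}
To do so take first $p_j$, then $n_j$, then $q_j$ sufficiently large.

Define a functional $g$ on the finitely supported vectors by $g(y_{l,n}(h))=g_{l,n}(h)$, where
\[
g_{l,n}=\begin{cases}
f_{l,n}-f_l&\text{if }n\in A_j,\ j\text{ is even, and }l\le q_{j-1},\\
f_{l,n}&\text{if }n\in A_j,\ j\text{ is even, and }l>q_{j-1},\\
0&\text{otherwise.}
\end{cases}
\]
Then $g(r_j')=0$ for odd $j$, and $g(r_j')\to\kappa$ along even $j$. We will show that $|g(y(w))|\le2$ for every pattern $w$. Then $g\in Y^*$ and $(g(r_{n_j}))$ diverges, which is a contradiction.

Let $w$ be of kind (P1). Call a term $(i,n)$ of $w$ exceptional if $n\in A_j$ and $k(i)\le q_{j-1}$ for some $j$. The intervals $[k(i),n]$ of the terms are disjoint, and that of such a term contains $q_{j-1}$. So there is at most one exceptional term for each $j$, and it contributes at most $2^{-j}$. On every other term $g$ either vanishes or agrees with $f$. Since deleting terms from $w$ leaves a pattern, we get $|g(y(w))|\le2$.

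Let $w$ be of kind (P2), in row $i$ and with parameter $N$. Put $l=k(i)$. If both members of a pair $n<n'$ of $w$ lie in the same $A_j$, then $g(y_{i,n}-y_{i,n'})$ is either $0$ or $f(y_{i,n}-y_{i,n'})$. So these pairs contribute at most $1$ in total. Each $A_j$ contains at most two members of the remaining pairs. For $n\in A_j$ we have $|g(y_{i,n})|\le2^{-j}$ if $l\le q_{j-1}$. There is at most one other $j$ for which $A_j$ meets $[l,\infty)$, and there $|g(y_{i,n})|\le1$. Thus the remaining pairs contribute at most $4N^{-1/2}\le1$.
\end{proof}

\begin{proposition}\label{Y}
Let $(x_{i,n})$ be a $C$-dominated family in $Y$, and let $i\in I_k$. Then there are $y\in Y$ and a scalar $t$ with $|t|\le3C$ such that $x_{i,n}\to y+t\,\eta_k(v_i)$ weak* in $Y^{**}$ as $n\to\infty$.
\end{proposition}

\begin{proof}
The row $(x_{i,n})_n$ is weakly Cauchy, so it converges coordinatewise to some $y\in Y$ with $\|y\|\le2C$. Put $d_n=x_{i,n}-y$ and $h_l=\lim_n\sigma_l(d_n)$. Then $|h_l|\le3C$. We claim that $h_l=0$ for $l\ne k$, and that $h_k\in\bF v_i$.

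If not, there are $l$ and a unit vector $h'\in H$ such that $\kappa=\langle h_l,h'\rangle\ne0$, and either $l\ne k$ or $h'\perp v_i$. Choose a subsequence $(d_{n_j})$ and vectors $d_j'$ with $\|d_{n_j}-d_j'\|\le2^{-j}$, where $d_j'$ is supported on $n\in A_j$ for successive finite intervals $A_j$. Given $N\in\cN_i$, let $\psi$ be the indicator function of $A_2\cup A_4\cup\dots\cup A_{2N}$, and let
\[
f(x)=\sum_{n\ge l}\psi(n)\langle u_{l,n}(x),h'\rangle,\qquad x\in Y.
\]
We estimate $f(y(w))$ for patterns $w$. For (P1) its modulus is at most $1$. For (P2) in row $i$ it is zero, by the choice of $l$ and $h'$. The function $\psi$ has at most $2N$ jumps. So for (P2) in another row, with parameter $N'$, the modulus is at most $\min(N',2N)/\sqrt{N'}$. By \eqref{lac} this is at most $N^{1/4}$. Hence $\|f\|\le N^{1/4}$. Domination now gives
\[
\Big|\sum_{j=1}^N\langle\sigma_l(d_{2j}'),h'\rangle\Big|
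=\Big|f\Big(\sum_{j=1}^N(d_{2j-1}'-d_{2j}')\Big)\Big|\le N^{1/4}(C\sqrt N+1).
\]
The left side is $N|\kappa|+o(N)$. Letting $N\to\infty$ in $\cN_i$ yields a contradiction, and the claim is proved.

Write $h_k=tv_i$. Lemma \ref{null} applies to $r_n=d_n-t\,y_{i,n}$, and gives the result.
\end{proof}

\section{Duality}\label{du}

In this section $X$ is the space of a configuration over $\bF$, and all linear maps and preduals are over $\bF$.

\begin{theorem}\label{suff}
Suppose that there are a bounded family of scalars $t_i$ and a bounded sequence of linear maps $\mu_k:H\to H$ with
\[
t_i\,\mu_kv_i=e_i,\qquad k\in\bN,\ i\in I_k.
\]
Then $X$ is isomorphic to a dual space.
\end{theorem}

\begin{proof}
Let $C\ge1$ bound all $|t_i|$ and $\|\mu_k\|$. Let $\Phi$ be the map on $X$ whose components are the $\alpha_{i,n,m}$ and the bounded $H$-valued maps
\[
\beta_{k,n}(x)=u_{k,n}(x)+\sum_{i\in I_k}\pi_{i,n}(x)\,t_iv_i,\qquad
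\gamma_k(x)=\zeta_k(x)+\mu_k\sigma_k(x).
\]
Suppose that $\Phi(x)=0$. By \eqref{kerE} the $Z$-component of $x$ lies in $E$, so all $\pi_{i,n}(x)$ vanish. Then all $u_{k,n}(x)$ vanish, so the $Y$-component is zero. Finally all $\zeta_k(x)$ vanish, and $x=0$ by Lemma \ref{E}. Thus $\Phi$ is injective.

Let $(g_s)$ be a sequence of generators such that $\Phi(g_s)$ converges. By Proposition \ref{cpt} it suffices to show that the limit is $\Phi(x)$ for some $x$ with $\|x\|\le C(C+2)$. We pass to subsequences freely, and assume that the $g_s$ are all of one kind. For (G0) the limit is the image of a norm convergent series $\sum z_k(h_k)$ with $\sum|h_k|^2\le1$.

Suppose that $g_s=y(w^s)$. Take $w$ and $\rho_i$ from Lemma \ref{lim}, and put
\[
x=y(w)+\sum_i\rho_i\,z_{k(i)}(\mu_{k(i)}v_i).
\]
Since $I_k$ is finite we have $\beta_{k,n}(g_s)\to\beta_{k,n}(x)$ and $\gamma_k(g_s)\to\gamma_k(x)$. The components $\alpha$ are all zero, and $\|x\|\le C+2$.

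Suppose that $g_s=a_{m_s}(w^s)$. If $m_s$ is constant, then the $g_s$ lie in the unit ball of a finite dimensional subspace and we are done. So let $m_s\to\infty$. For $i\in I_k$, the hypothesis shows that $a_{i,n,m}$ and $t_iy_{i,n}$ have the same components $\beta$ and $\gamma$. Namely $\beta_{k,n}=t_iv_i$, $\gamma_k=e_i$, and the rest vanish. The array $\tilde w^s=(t_iw^s_{i,n}/C)$ is a pattern, and it follows that $\Phi(g_s)-C\,\Phi(y(\tilde w^s))\to0$. The previous case now applies.

Suppose that the $g_s$ are of kind (G2). If $k(i)\to\infty$ the limit is zero, so assume that $i\in I_k$ is fixed. The components $\alpha$ converge to those of a finite or infinite sum $g$ of the form (G2). This sum converges in $Z$, and $\|g\|\le1$. We may assume that $\pi_{i,n}(g_s)\to\pi_{i,n}(g)+\rho_n$ for every $n$. As in Lemma \ref{lim}, if $\rho_n\ne0$ then $|\rho_n|\le1$, and for large $s$ the sum $g_s$ has a term in $b_{i,n,m}$ with $m\to\infty$. Since $m_j<n_{j+1}$, this happens for at most one $n$. So the limit of $\Phi(g_s)$ is the image of
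\[
x=g+\sum_n\rho_n\big(t_iy_{i,n}-z_k(e_i)\big),
\]
and $\|x\|\le C+2$.
\end{proof}

For the converse direction we identify $X^p$ with $X\otimes\bF^p$.

\begin{theorem}\label{nec}
Suppose that $X^p$ is isomorphic to a dual space. Then there are a bounded family of matrices $t_i\in M_p(\bF)$ and a bounded sequence of linear maps $\mu_k$ on $H\otimes\bF^p$ such that
\[
\lim_{k\to\infty}\ \max_{i\in I_k}\ |\mu_k(v_i\otimes t_i\lambda)-e_i\otimes\lambda|=0,\qquad\lambda\in\bF^p.
\]
\end{theorem}

\begin{proof}
After an equivalent renorming we have $X^p=V^*$. Let $\tau$ be the weak* topology given by $V$, and let $P:(X^p)^{**}\to X^p$ be the adjoint of the inclusion $V\to V^{**}$. Then $P$ is a bounded projection onto $X^p$, and it is continuous from the weak* topology of the bidual to $\tau$. Define
\[
\mu_k(h\otimes\lambda)=(\zeta_k\otimes I)\,P(\eta_k(h)\otimes\lambda).
\]
These maps are uniformly bounded.

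Fix a free ultrafilter on $\bN$, and let $\xi_{i,n}\in X^{**}$ be the weak* limit of $(a_{i,n,m})_m$ along it. By (G1) the family $(\xi_{i,n})$ is $1$-dominated. We claim that
\begin{equation}\label{it}
\xi_{i,n}\to z_{k(i)}(e_i)\quad\text{weak* in }X^{**}\text{ as }n\to\infty.
\end{equation}
Otherwise there are a norm one $f\in X^*$, an $\epsilon>0$, and infinitely many $n$ for which $|f(b_{i,n,m})|>\epsilon$ for some $m\ge n$. Choose such pairs with $n_1\le m_1<n_2\le m_2<\cdots$. Then (G2) gives $\epsilon\sqrt J\le1$ for all $J$, which is absurd.

Let $\lambda$ be a standard basis vector of $\bF^p$, and put $x_{i,n}=P(\xi_{i,n}\otimes\lambda)$. This is a dominated family in $X^p=Y^p\oplus Z^p$. For $i\in I_k$ let $x_i^{**}$ be a weak* cluster point of $(x_{i,n})_n$ in $(X^p)^{**}$. Then $Px_i^{**}$ is a $\tau$-cluster point of $(x_{i,n})_n$. By \eqref{it} this sequence is $\tau$-convergent to $z_k(e_i)\otimes\lambda$. Hence
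\begin{equation}\label{cons}
Px_i^{**}=z_k(e_i)\otimes\lambda.
\end{equation}
Now apply Propositions \ref{Y} and \ref{Z} to each of the $p$ components of the family in $Y$ and in $Z$. We obtain
\[
x_i^{**}=y_i+\eta_k(v_i)\otimes\lambda_i+r_i,
\]
where $y_i\in Y^p$, the vectors $\lambda_i\in\bF^p$ are bounded independently of $i$, and $\max_{i\in I_k}\|r_i\|\to0$. Define $t_i$ on the standard basis by $t_i\lambda=\lambda_i$. We have $Py_i=y_i$, and $\zeta_k$ vanishes on $Y$. So applying $\zeta_k\otimes I$ to \eqref{cons} gives
\[
e_i\otimes\lambda=\mu_k(v_i\otimes t_i\lambda)+(\zeta_k\otimes I)Pr_i.
\]
This proves the assertion for basis vectors, and the general case follows by linearity.
\end{proof}

\section{Complexification and complex structure}\label{cx}

The usual norms on a complexification are all equivalent, so we need not specify one here.

\begin{theorem}\label{A}
There is a separable real Banach space $X$ such that $X_c$ is complex isomorphic to a complex dual space, and $X^p$ is isomorphic to a dual space if and only if $p$ is even. In particular $X$ is not isomorphic to a dual space.
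\end{theorem}

\begin{proof}
Let $I_k=\{(k,j):0\le j\le2k\}$. For $i=(k,j)$ put
\[
\theta_i=\frac{\pi j}{2k},\qquad v_i=(\cos\theta_i,\sin\theta_i),\qquad e_i=(1,0).
\]
Let $X$ and $\tilde X$ be the spaces of this configuration over $\bR$ and over $\bC$, formed with the same sets $\cN_i$. Every generator of $X$ is a generator of $\tilde X$. The real and imaginary parts of a generator of $\tilde X$ are generators of $X$. So for finitely supported real vectors $x,x'$,
\[
\max(\|x\|_X,\|x'\|_X)\le\|x+\iota x'\|_{\tilde X}\le\|x\|_X+\|x'\|_X.
\]
Thus $X_c$ is complex isomorphic to $\tilde X$. Theorem \ref{suff} applies to $\tilde X$ with
\[
\mu_k(h_1,h_2)=(h_1+\iota h_2,0),\qquad t_i=e^{-\iota\theta_i}.
\]
Hence $X_c$ is isomorphic to a complex dual space. Forgetting the complex structure, $X^2$ is isomorphic to a real dual space, and therefore so is $X^p$ for even $p$.

Let $p$ be odd, and suppose that $X^p$ is isomorphic to a dual space. Take $t_i$ and $\mu_k$ from Theorem \ref{nec}, with norms at most $C$. Write $H\otimes\bR^p=\bR^p\oplus\bR^p$, and define $A_k(\theta)\in M_p(\bR)$ by letting $A_k(\theta)\lambda$ be the first component of $\mu_k((\cos\theta,\sin\theta)\otimes\lambda)$. Then $A_k$ is $C$-Lipschitz, and
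\[
\epsilon_k=\max_{i\in I_k}\|A_k(\theta_i)t_i-I\|\to0.
\]
Since $A_k(\pi)=-A_k(0)$ and $p$ is odd, $\det A_k(\theta)=0$ for some $\theta\in[0,\pi]$. Choose $i\in I_k$ with $|\theta-\theta_i|\le\pi/(2k)$. For large $k$ we get
\[
\|A_k(\theta)t_i-I\|\le\epsilon_k+\frac{C^2\pi}{2k}<1.
\]
This is impossible, because $A_k(\theta)$ is singular.
\end{proof}

\begin{theorem}\label{B}
There are separable complex Banach spaces $X$ and $X'$ which are real linearly isometric, such that $X'$ is complex isomorphic to a complex dual space and $X$ is not. In particular $X$ is isomorphic to a dual space over $\bR$ but not over $\bC$.
\end{theorem}

\begin{proof}
Let each $I_k$ have four elements, and let the corresponding $v_i$ be
\[
(1,0),\qquad(0,1),\qquad2^{-1/2}(1,1),\qquad2^{-1/2}(1,\iota).
\]
Put $e_i=\bar v_i$. Let $X=Y\oplus_1Z$ be the space of the configuration $(v_i,e_i)$. Let $X'=Y'\oplus_1Z$ be the space of $(\bar v_i,e_i)$, with the same sets $\cN_i$. Conjugating coordinates is a conjugate linear isometry from $Y$ onto $Y'$, so $X$ and $X'$ are real isometric. Theorem \ref{suff} applies to $X'$ with $\mu_k=I$ and $t_i=1$.

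Suppose that $X$ were isomorphic to a complex dual space. Apply Theorem \ref{nec} with $p=1$, and pass to a limit along a subsequence of $k$. This gives a complex linear $\mu:\bC^2\to\bC^2$ which takes each of the four vectors to a nonzero multiple of its conjugate. The first two vectors show that $\mu$ is diagonal, and the third that it is scalar. Then $(1,\iota)$ is a multiple of $(1,-\iota)$, which is false.
\end{proof}

\section{Isometric preduals}\label{iso}

In this section all preduals are isometric. Both examples come from changing a sign on the singular part of a space of measures. For a finite dimensional normed space $F$ let $M(F)$ be the space of $F$-valued measures on $[0,1]$, with the total variation norm. It is the dual of $C([0,1],F^*)$, and the Lebesgue decomposition gives $M(F)=L^1(F)\oplus_1M_s(F)$. We write $\bar F$ for the conjugate of a complex space $F$.

\begin{theorem}\label{C}
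There is a complex Banach space which has a real predual but no complex predual.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_4$ be Euclidean unit vectors in $\bC^2$ on the lines of slopes $0,\infty,1$ and $w=2+2\iota$. Let $F$ be $\bC^2$ with unit ball the absolutely convex hull of the $v_j$. Then $|\cdot|\le\|\cdot\|_F$, and the extreme points of $\Ball(F)$ are the unimodular multiples of the $v_j$. A conjugate linear isometry of $F$ would permute the four lines. Then $\bar w$ would be one of the six cross ratios
\[
w,\quad \frac1w,\quad 1-w,\quad \frac1{1-w},\quad \frac w{w-1},\quad \frac{w-1}w,
\]
which it is not. So $F$ is not complex isometric to $\bar F$.

Let $S=M_s(\bar F)$ and $W=L^1(F)\oplus_1S$. As a real space $W$ is $M(F)$, so it has a real predual. Suppose that it has a complex predual. Then the set $\mathcal K$ of complex linear contractions $T:F\to W$ is convex and compact in the point-weak* topology. A linear map $T$ belongs to $\mathcal K$ exactly when $\|Tv_j\|\le1$ for all $j$.

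We claim that an extreme point $T$ of $\mathcal K$ has range in $S$. Write $T=T_1+T_2$ according to the decomposition of $W$, and suppose that $T_1\ne0$. Let $g_j(x)=\|(T_1v_j)(x)\|$ for $x\in[0,1]$. Since Lebesgue measure has no atoms, there is a nonzero real $h\in L^\infty$, supported where $\sum_jg_j>0$, with $|h|\le1$ and $\int hg_j=0$ for all $j$. Then $T\pm hT_1\in\mathcal K$ and $hT_1\ne0$. This proves the claim.

Let $T_0\in\mathcal K$ take $v$ to the constant function $v$ in $L^1(F)$. By the Krein--Milman theorem, $T_0$ is a point-weak* limit of contractions into $S$. Regard these as maps into $S^{**}\subseteq W^{**}$, and take a cluster point $T:F\to S^{**}$ for the weak* topology of the bidual. Then $PT=T_0$, where $P:W^{**}\to W$ is the contractive projection given by the predual. Composing $P$ with integration of the $L^1(F)$ component, we obtain a complex linear contraction $R:S^{**}\to F$ with $RT=I_F$.

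The space $S$ is an $\bar F$-valued $L^1$ space. Since $F$ is finite dimensional, so is its bidual, say $S^{**}=L^1(\nu,\bar F)$. Restricting to the support of the range of $T$, we may assume that $\nu$ is $\sigma$-finite. Then $(Tv)(\omega)=A_\omega v$ and $Rg=\int B_\omega g(\omega)\,d\nu$, for complex linear maps $A_\omega:F\to\bar F$ and $B_\omega:\bar F\to F$ with $\|B_\omega\|\le1$. For each $j$,
\[
1=\int\re\langle B_\omega A_\omega v_j,v_j\rangle\,d\nu\le\int|B_\omega A_\omega v_j|\,d\nu\le\int\|A_\omega v_j\|\,d\nu\le1.
\]
Hence $B_\omega A_\omega v_j=\|A_\omega v_j\|\,v_j$ for all $j$ and almost all $\omega$. Fix such an $\omega$ with $A_\omega\ne0$. A linear map on $\bC^2$ with four distinct eigenlines is scalar. So $B_\omega A_\omega=cI$, where $c=\|A_\omega v_j\|>0$ for every $j$. Thus $A_\omega/c$ is a contraction with contractive inverse $B_\omega$, and so is a complex isometry from $F$ onto $\bar F$. This is a contradiction.
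\end{proof}

For operator spaces the complexification has a canonical norm. By Ruan's theorem \cite[Theorem 3.2]{Ru}, a complex operator space with a conjugate linear completely isometric automorphism of period $2$ is the complexification of the fixed point space. For real operator systems and their complexification see \cite[Section 2]{BR}.

\begin{theorem}\label{D}
There is a real operator space $X$ with no Banach space predual such that $X_c$ is a dual operator space. There is also a real operator system with no Banach space predual whose complexification is a dual operator system.
\end{theorem}

\begin{proof}
Let $W$ be the space of complex measures on $[0,1]$ with the norm $\sup_{\phi\in\bR}\|\re(e^{\iota\phi}\mu)\|$. This is an equivalent weak* lower semicontinuous norm, so $W$ is a complex dual space. For absolutely continuous $f$ and singular $s$, put $\theta(f+s)=\bar f-\bar s$. Since total variation is additive over the Lebesgue decomposition, $\theta$ is a conjugate linear isometry of period $2$. Its fixed point space $X$ consists of the measures $f+\iota s$ with $f,s$ real, and their norm is
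\[
\sup_\phi\big(|\cos\phi|\,\|f\|+|\sin\phi|\,\|s\|\big)=(\|f\|^2+\|s\|^2)^{1/2}.
\]
So $X=L^1(\bR)\oplus_2M_s(\bR)$, where $\bR$ indicates real values. In this space
\[
\Ball(L^1(\bR))=\{x\in X:\|x+s\|^2\le1+\|s\|^2\text{ for all }s\in M_s(\bR)\},
\]
as one sees by taking $s$ to be a large positive multiple of the second component of $x$. This is an intersection of closed balls, so it would be weak* compact if $X$ had a predual. But it has no extreme points. Hence $X$ has no predual.

Give $W$ its minimal operator space structure. It is then a dual operator space, since $\mathrm{Min}(V^*)=\mathrm{Max}(V)^*$ for every Banach space $V$ \cite[Section 1.4]{BLM}. The map $\varphi\mapsto\overline{\varphi\circ\theta}$ permutes $\Ball(W^*)$, and entrywise conjugation preserves the norm of a scalar matrix. So $\theta$ is completely isometric, and $W=X_c$ by Ruan's theorem.

Finally consider the real Paulsen system $\cS(X)$. We have $\cS(X)_c=\cS(X_c)$ by \cite[Section 1]{B1}. Representing $X_c$ as a weak* closed space of operators shows that this is a dual operator system. On the other hand, an operator $a$ satisfies $\|1+ta\|^2\le1+t^2$ for all real $t$ exactly when $a^*=-a$ and $\|a\|\le1$. So if $\cS(X)$ had a predual, the unit ball of its skew part would be weak* compact, and the skew part would be a dual space. But the skew part consists of the matrices $\left[\begin{smallmatrix}0&x\\-x^*&0\end{smallmatrix}\right]$ with $x\in X$, and is isometric to $X$.
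\end{proof}

{\bf Remark.} Theorem \ref{C} runs counter to the positive results stated in the preprint \cite{B2}. The following simpler example, which is quickly checked, shows that Problem 1 there also has a negative answer, and that \cite[Theorem 1.1]{B2} cannot hold as stated. Let $V$ be the real space of complex sequences $(z_n)_{n\ge0}$ with $z_n\to\re z_0$, under the supremum norm. Its real dual is complex $\ell^1$, since the functional $\lim_n\re(\lambda z_n)$ equals $\re\lambda\,\re z_0$ on $V$ and $|\re\lambda|\le|\lambda|$. So the dual and the bidual of $V$ are complex Banach spaces. Suppose that $V$ had an isometric complex structure $J$. The isometries $\cos\phi+J^*\sin\phi$ depend continuously on $\phi$, so they preserve each circle of extreme points of the ball of $\ell^1$. Hence $J$ multiplies each coordinate by $\iota$ or $-\iota$. But then $J(1,1,\dots)\notin V$.

\end{document}
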